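\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{unnumbered}{Theorem}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Fp}{{\mathbb F_p}}
\newcommand{\Fq}{{\mathbb F_q}}
\newcommand{\FF}{\mathcal F}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Annihilators of Discs]{Annihilators of Discs and Poonen's Duality for Fractional Power Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(z)=\sum_{n\in\Z}a_nz^{q^n}$ be a nonzero everywhere convergent series over a complete, algebraically closed, non-archimedean field containing $\Fq$, and let $f^\ast$ be its adjoint.
Poonen proved that $\ker f$ and $\ker f^\ast$ are Pontryagin duals, by first classifying the kernels of all such series.
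We give a short direct proof.
We show that $\beta\in\ker f^\ast$ annihilates the zeros of $f$ in the disc of radius $r$ exactly when $|\beta|\max_n|a_n|r^{q^n}<1$.
This comes from solving one equation, and the duality, including its topological part, follows at once.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be an algebraically closed field of characteristic $p$, and let $q$ be a power of $p$.
The zeros of a nonzero polynomial $f(z)=\sum a_nz^{q^n}$ over $C$ form a finite $\Fq$-vector space $\ker f$.
Ore~\cite{Ore} attached to $f$ an {\em adjoint}
$$f^\ast(z)=\sum (a_nz)^{1/q^n},$$
and Elkies~\cite{Elkies} and Poonen~\cite{Poonen} independently found a perfect pairing between $\ker f$ and $\ker f^\ast$.

Now suppose that $C$ is complete for a non-archimedean absolute value, and let $n$ run over all of $\Z$.
The kernels may then be infinite, and need be neither discrete nor compact.
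The main theorem of Poonen's paper \cite[Theorem~10]{Poonen} says that the duality survives.

\begin{unnumbered}[Poonen]
If $f(z)=\sum_{n\in\Z}a_nz^{q^n}$ is nonzero and converges on all of $C$, then $\ker f$ and $\ker f^\ast$ are locally compact, and a natural continuous pairing
$$\ker f\times\ker f^\ast\longrightarrow\Fq$$
makes each the Pontryagin dual of the other.
\end{unnumbered}

To realize a given character, Poonen constructs a series whose zero set is the kernel of that character, and compares it with $f^\ast$.
This requires a classification of all kernels \cite[Theorems 3--6 and Proposition~10]{Poonen}, which rests on Newton polygons for Haar measure, descending bases, a limit construction of series with prescribed zeros, and a division theorem.
A theorem of Kaplansky and Glicksberg~\cite{Glicksberg} then shows that the resulting bijections are homeomorphisms.
Recent work on Drinfeld modules, such as that of Ferraro~\cite{Ferraro} and of Bassil and Papanikolas~\cite{BP}, takes the theorem as an input, and we know of no other proof for infinite series.

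The proof given here uses none of these tools.
For $\beta\in\ker f^\ast$, pairing with $\beta$ is the restriction to $\ker f$ of an explicit series $h$ satisfying
$$h(x)-h(x)^q=\beta f(x).$$
If $\beta\ne0$, every solution of $h(\alpha)=1$ is therefore a zero of $f$ which pairs nontrivially with $\beta$.
Keeping track of the size of the solution tells us exactly which $\beta$ annihilate the zeros of $f$ in a given disc (Theorem~\ref{annihilator}).
That one statement gives nondegeneracy, matches the topologies, and supplies the estimate needed for surjectivity.

Several ingredients are not new.
The formula we use for the pairing is the ``bilinear concomitant'' of Elkies, which Poonen extends to series in \cite[Proposition~18]{Poonen}.
The factorization of $\beta f$ through $x-x^q$ appears in both authors' work.
For polynomials, nondegeneracy follows from the fact that $h$ has smaller degree than $f$ (see~\cite{Elkies} and the account in \cite[\S3.2]{FM}), and solving $h(\alpha)=1$ is our substitute for this degree count.
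Lemmas~\ref{solve} and~\ref{compact} are additive cases of \cite[Corollary~6 and Theorem~3]{Poonen}, which we reprove in a few lines.
Our contribution is Theorem~\ref{annihilator} and the route from it to the duality.

Sections~\ref{series} and~\ref{maps} fix notation and prove the two lemmas.
Section~\ref{pairing} constructs the pairing, and Section~\ref{dualitysection} proves the theorem.
No result from the literature is needed in the proofs.

\section{Series and their adjoints}
\label{series}

From now on $C\supset\Fq$ is algebraically closed and complete for a non-archimedean absolute value $|\;|$, which may be trivial.
For real $r>0$ put $\Delta_r=\{x\in C:|x|\le r\}$.
Recall that a series in $C$ converges if and only if its terms tend to zero, and that it may then be regrouped freely.

Write $\tau^n$ for $z\mapsto z^{q^n}$.
Let $\FF$ be the set of series $f=\sum_{n\in\Z}a_n\tau^n$, with $a_n\in C$, that converge at every point of $C$.
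Equivalently, for every $r>0$ we have $|a_n|r^{q^n}\to0$ as $|n|\to\infty$.
Put
$$|f|_r=\max_n|a_n|r^{q^n}.$$
Then $|f(x)|\le|f|_r$ on $\Delta_r$, and $|f|_r\to\infty$ as $r\to\infty$ if $f\ne0$.
The {\em truncations} $P=\sum_{|n|\le N}a_n\tau^n$ satisfy $|f-P|_r\to0$ as $N\to\infty$.
In particular $f$ defines a continuous $\Fq$-linear map $C\to C$.

The adjoint of $f$ is $f^\ast=\sum_n a_n^{q^{-n}}\tau^{-n}$.
It lies in $\FF$: given $s,\epsilon>0$, the inequality $(|a_n|s)^{q^{-n}}<\epsilon$ is equivalent to $|a_n|(1/\epsilon)^{q^n}<1/s$, which holds for all but finitely many $n$.
Clearly $f^{\ast\ast}=f$.

\section{Maps and kernels}
\label{maps}

\begin{lemma}
\label{solve}
Let $f=\sum a_n\tau^n\in\FF$, and suppose $a_m\ne0$.
For each $c\in C$ there exists $x\in C$ with $f(x)=c$ and $|a_m||x|^{q^m}\le|c|$.
\end{lemma}

\begin{proof}
We may assume $c\ne0$.
Define $r$ by $|a_m|r^{q^m}=|c|$.
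Suppose first that $a_n=0$ for $|n|>N$.
Then $(1-f(z)/c)^{q^N}$ is a polynomial with constant term $1$, say $\prod_k(1-z/z_k)$.
For $d=q^{m+N}$, its coefficient of $z^d$ has absolute value $|a_m/c|^{q^N}=r^{-d}$.
Hence some $z_k$ lies in $\Delta_r$, and we take $x=z_k$.

In general, apply this to a truncation $P$ which contains the term $a_m\tau^m$ and satisfies $|f-P|_r\le|c|/2$.
We get $x_0\in\Delta_r$ with $|c-f(x_0)|\le|c|/2$.
Repeating with $c-f(x_0)$ in place of $c$, and so on, gives $x_0,x_1,\ldots$ with
$$|a_m||x_k|^{q^m}\le2^{-k}|c|,\qquad|c-f(x_0+\cdots+x_k)|\le2^{-k-1}|c|.$$
Take $x=\sum_kx_k$.
\end{proof}

\begin{lemma}
\label{compact}
If $f\in\FF$ is nonzero, then $\ker f\cap\Delta_r$ is compact for every $r>0$.
In particular, $\ker f$ is locally compact.
\end{lemma}

\begin{proof}
The set is closed in $C$, so it suffices to cover it by finitely many translates of $\Delta_\epsilon$, for each $\epsilon>0$.
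Fix $m$ with $a_m\ne0$, and a truncation $P$ containing $a_m\tau^m$ with $|f-P|_r\le|a_m|\epsilon^{q^m}$.
If $\alpha\in\ker f\cap\Delta_r$, then $|P(\alpha)|\le|a_m|\epsilon^{q^m}$, so Lemma~\ref{solve} gives $x\in\Delta_\epsilon$ with $P(x)=P(\alpha)$.
Thus $\alpha\in\ker P+\Delta_\epsilon$.
Finally, $\ker P$ is finite, since a power of $P(z)$ is a nonzero polynomial.
\end{proof}

\section{The pairing}
\label{pairing}

Fix $f=\sum a_n\tau^n\in\FF$.
For $x,y\in C$ and $i,j\in\Z$ put
$$t_{ij}=t_{ij}(x,y)=a_{i-j}^{q^j}\,x^{q^i}y^{q^j}.$$
Then
\begin{equation}
\label{array}
t_{ij}^q=t_{i+1,j+1},\qquad\sum_it_{i0}=yf(x),\qquad\sum_jt_{0j}=xf^\ast(y).
\end{equation}
Define
$$B_f(x,y)=\sum_{i<0\le j}t_{ij}-\sum_{j<0\le i}t_{ij}.$$

\begin{prop}
\label{concomitant}
\leavevmode
\begin{enumerate}
\item The series $B_f$ converges to a continuous $\Fq$-bilinear function on $C\times C$.
For fixed $y$, collecting powers of $x$ makes $B_f(\,\cdot\,,y)$ an element of $\FF$.
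\item $B_{f^\ast}(y,x)=-B_f(x,y)$.
\item $B_f(x,y)^q-B_f(x,y)=xf^\ast(y)-yf(x)$.
For fixed $y$, this is an identity of series in $x$.
\end{enumerate}
\end{prop}

\begin{proof}
For each $n$, the sum defining $B_f$ has $|n|$ terms with $i-j=n$.
Each has the form $t_{n0}^{q^j}$ with $j$ between $0$ and $-n$, so its absolute value is at most $\max\{|t_{n0}|,|t_{0,-n}|\}$.
Since $f,f^\ast\in\FF$, this bound tends to zero as $|n|\to\infty$, uniformly for bounded $x$ and $y$.
This proves~(1).

Replacing $(f,x,y)$ by $(f^\ast,y,x)$ replaces $t_{ij}$ by $t_{ji}$, which proves~(2).

By~\eqref{array},
\begin{equation}
\label{shift}
B_f(x,y)^q=\sum_{i\le0<j}t_{ij}-\sum_{j\le0<i}t_{ij}.
\end{equation}
When we subtract $B_f(x,y)$, the terms with $ij\ne0$ cancel, leaving
$$\sum_{j\ne0}t_{0j}-\sum_{i\ne0}t_{i0}=xf^\ast(y)-yf(x).$$
Only terms with the same $i$, that is, with the same power of $x$, have been combined.
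This proves~(3).
\end{proof}

For $\alpha\in\ker f$ and $\beta\in\ker f^\ast$, put
$$\langle\alpha,\beta\rangle=B_f(\alpha,\beta).$$
By Proposition~\ref{concomitant}, this is a continuous bilinear pairing with values in $\Fq$.

\begin{rems}
This is the pairing of \cite[Theorem~10]{Poonen}.
There one writes $f\circ\alpha=g\circ(1-\tau)$ with $g=\sum g_n\tau^n\in\FF$, and pairs $\alpha$ and $\beta$ to $g^\ast(\beta)$.
The equation for $g$ says $g_n-g_{n-1}=a_n\alpha^{q^n}$, and $g_n\to0$ as $|n|\to\infty$, so
$$g_n=\sum_{m\le n}a_m\alpha^{q^m}=-\sum_{m>n}a_m\alpha^{q^m}.$$
Substitute into $g^\ast(\beta)=\sum_j(g_{-j}\beta)^{q^j}$, using the first expression for $j>0$ and the second for $j\le0$.
The result is the right side of~\eqref{shift} at $(\alpha,\beta)$, so $g^\ast(\beta)=\langle\alpha,\beta\rangle^q=\langle\alpha,\beta\rangle$.
\end{rems}

\section{Annihilators and Pontryagin duality}
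\label{dualitysection}

\begin{theorem}
\label{annihilator}
Let $f\in\FF$, $\beta\in\ker f^\ast$, and $r>0$.
Then
$$\langle\alpha,\beta\rangle=0\ \text{ for all }\alpha\in\ker f\cap\Delta_r\quad\iff\quad|\beta|\,|f|_r<1.$$
\end{theorem}

\begin{proof}
Suppose $|\beta|\,|f|_r<1$ and $\alpha\in\ker f\cap\Delta_r$.
Then $|t_{n0}(\alpha,\beta)|<1$ for all $n$, so $|t_{ij}(\alpha,\beta)|<1$ for all $i,j$ by~\eqref{array}.
Thus $\langle\alpha,\beta\rangle$ is an element of $\Fq$ of absolute value less than $1$, and so is zero.

Suppose instead that $|\beta|\,|f|_r\ge1$, and let $h=B_f(\,\cdot\,,\beta)\in\FF$.
By Proposition~\ref{concomitant}(3),
$$h(x)-h(x)^q=\beta f(x)$$
as series in $x$.
Hence $1\le|\beta|\,|f|_r\le\max\{|h|_r,|h|_r^q\}$, so some term $b_m\tau^m$ of $h$ has $|b_m|r^{q^m}\ge1$.
Lemma~\ref{solve} now gives $\alpha\in\Delta_r$ with $h(\alpha)=1$.
Then $\beta f(\alpha)=1-1^q=0$.
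Since $\beta\ne0$, we have $\alpha\in\ker f$, and $\langle\alpha,\beta\rangle=h(\alpha)=1$.
\end{proof}

For a locally compact $\Fq$-vector space $G$, let $\hat G$ be the space of continuous $\Fq$-linear maps $G\to\Fq$, with the compact-open topology.
This is the Pontryagin dual of $G$ as an $\Fq$-vector space.
Composition with $\frac1p\Tr_{\Fq/\Fp}$ identifies it with the group of continuous characters $G\to\R/\Z$.

\begin{theorem}
\label{duality}
Let $f\in\FF$ be nonzero.
Then $G=\ker f$ and $H=\ker f^\ast$ are locally compact, and the continuous pairing $\langle\;,\;\rangle$ induces isomorphisms of topological $\Fq$-vector spaces $H\to\hat G$ and $G\to\hat H$.
\end{theorem}

\begin{proof}
Local compactness is Lemma~\ref{compact}.
By Proposition~\ref{concomitant}(2) the situation is symmetric in $f$ and $f^\ast$, so it suffices to treat
$$\Phi:H\longrightarrow\hat G,\qquad\beta\longmapsto\langle\,\cdot\,,\beta\rangle.$$

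Let $G_r=G\cap\Delta_r$, and let $U_r\subset\hat G$ consist of the maps vanishing on $G_r$.
Each $G_r$ is compact, and each compact subset of $G$ lies in some $G_r$.
So the $U_r$ form a base of neighborhoods of $0$ in $\hat G$.
Theorem~\ref{annihilator} says that
\begin{equation}
\label{discs}
\Phi^{-1}(U_r)=\{\,\beta\in H:|\beta|<1/|f|_r\,\}.
\end{equation}
Since $|f|_r\to\infty$, these sets form a base of neighborhoods of $0$ in $H$.
Hence $\Phi$ is injective and is a homeomorphism onto its image.
By symmetry $G\to\hat H$ is injective too: each nonzero $\alpha\in G$ pairs nontrivially with some $\beta\in H$.

It remains to show that every $\chi\in\hat G$ is in the image of $\Phi$.
Fix an integer $r\ge1$.
The set $\{\alpha\in G_r:\chi(\alpha)\ne0\}$ is compact and does not contain $0$.
It is therefore covered by finitely many open sets $\{\alpha:\langle\alpha,\gamma_i\rangle\ne0\}$ with $\gamma_i\in H$.
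On $G_r$, then, $\chi$ vanishes wherever all the $\Phi(\gamma_i)$ do, so by linear algebra it agrees there with an $\Fq$-linear combination of them.
Thus $\chi-\Phi(\beta_r)\in U_r$ for some $\beta_r\in H$.

By~\eqref{discs}, $|\beta_s-\beta_r|<1/|f|_r$ for $s\ge r$.
Since $H$ is closed in $C$, the $\beta_r$ converge to some $\beta\in H$.
For every $\alpha\in G$ we get $\langle\alpha,\beta\rangle=\lim_r\langle\alpha,\beta_r\rangle=\chi(\alpha)$, so $\Phi(\beta)=\chi$.
\end{proof}

\begin{rems}
If $f\ne0$ is an ordinary power series, its lowest term dominates near $0$, so $G_r=0$ for small $r$.
Then $\ker f$ is discrete, and $\ker f^\ast$ is bounded by~\eqref{discs}, hence compact.
This is the case that arises from the exponential of a Drinfeld module.

If $\sigma$ is a continuous automorphism of $C$ fixing $\Fq$ and the $a_n$, the formula for $B_f$ gives $\langle\sigma\alpha,\sigma\beta\rangle=\langle\alpha,\beta\rangle$.
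Taking $C$ to be the algebraic closure of a field $L\supset\Fq$, with the trivial absolute value, we recover the Galois-equivariant perfect pairing for finite sums with coefficients in $L$.
\end{rems}

\section{Questions}

Poonen also defines a pairing between $\ker A$ and $\ker A^\ast$ for a $d\times d$ matrix $A$ over $\FF$, and asks for analogues of his results in several variables \cite[Question~2]{Poonen}.
For $d>1$, solving $h(\alpha)=1$ as above yields only the single equation $\beta\cdot A(\alpha)=0$, so our argument does not apply directly.

\begin{question}
Suppose $\ker A$ and $\ker A^\ast$ are locally compact.
Can the annihilator of the intersection of $\ker A$ with a polydisc be described in terms of the coefficients of $A$, as in Theorem~\ref{annihilator}?
\end{question}

\end{document}
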